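# A short proof of the Biane–Cantini–Sportiello determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane, Cantini and Sportiello factored a determinant of 2-staircase Schur polynomials, and deduced the determinant of the matrix of doubly refined alternating sign matrix numbers. We prove their identity in full, including its sign and its vanishing cases, by one telescoping product. The idea is to add the variables one at a time. Two consecutive determinants are then explicit multiples of the same resultant. The proof uses only the definition of a Schur polynomial as a ratio of determinants, and it also covers an odd number of variables.

## 1. Introduction

Fix integers $0\le \ell'\le \ell$, and put

$$L=\ell+2,\qquad U(x,y)=\frac{x^L-y^L}{x-y},\qquad \Delta(\mathbf x)=\prod_{i<j}(x_i-x_j).$$

Define a nondecreasing sequence by

$$d_0=0,\qquad d_1=\ell',\qquad d_{k+2}=d_k+\ell .$$

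Put $e_k=d_k+k$, so that $e_{k+2}=e_k+L$. Let $s_k$ be the Schur polynomial of shape $(d_{k-1},\dots,d_0)$ in $k$ variables:

$$s_k(z_1,\dots,z_k)=\frac{a_k(z_1,\dots,z_k)}{\prod_{i<j}(z_j-z_i)},\qquad a_k(z_1,\dots,z_k)=\det\big(z_i^{\,e_{j-1}}\big)_{1\le i,j\le k},$$

with $s_0=a_0=1$. Thus $s_{2n}$ is the Schur polynomial of the *2-staircase*

$$\lambda_{n,\ell,\ell'}=\big((n-1)\ell+\ell',\ (n-1)\ell,\ \dots,\ \ell+\ell',\ \ell,\ \ell',\ 0\big).$$

The ordinary staircase $\mu_{k,\ell+1}=((k-1)(\ell+1),\dots,\ell+1,0)$ has Schur polynomial

$$s_{\mu_{k,\ell+1}}(z_1,\dots,z_k)=\frac{\Delta(z_1^L,\dots,z_k^L)}{\Delta(z_1,\dots,z_k)}=\prod_{i<j}U(z_i,z_j).$$

The main theorem of [BCS] is the following.

**Theorem 1** ([BCS, Theorem 2]). *Let $n\ge1$, $N=\ell(n-1)+\ell'+1$ and $\mathbf z=(z_1,\dots,z_{2n-2})$. Then*

$$\det\big(s_{\lambda_{n,\ell,\ell'}}(\mathbf z,x_i,y_j)\big)_{1\le i,j\le N}
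=c\,\Delta(\mathbf x)\Delta(\mathbf y)\Big(\prod_i z_i^{\ell'(\ell+1)}\Big)\,s_{\mu_{2n-2,\ell+1}}(\mathbf z)^{\ell}\,s_{\lambda_{n-1,\ell,\ell'}}(\mathbf z)^{\ell(n-2)+\ell'-1},$$

*where $c=(-1)^{(n-1)\binom{\ell+1}2+\binom{\ell'+1}2}$ if $n=1$ or $\gcd(\ell+2,\ell'+1)=1$, and $c=0$ otherwise.*

When the last exponent is negative, this is an identity of rational functions.

### Previous work

The only earlier proof I know is the one in [BCS], which proceeds by exhaustion of factors. It combines a minor expansion for sums of matrices with the Bazin–Reiss–Picquet theorem on compound determinants to obtain a divisibility criterion. It finds the factors by specializing at roots of unity. It proves that they are coprime by an induction that excludes certain linear factors of the Schur polynomials, and then compares degrees. A further induction determines $c$, and the vanishing case has a separate argument.

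### What is new

We compute the determinant directly. No compound determinants, divisibility arguments or coprimality arguments are needed, and the constant emerges together with the other factors. The simplification comes from proving the identity for every number $k$ of variables $z_i$, odd as well as even.

Let $\varepsilon=1$ if $\gcd(\ell+2,\ell'+1)=1$, and $\varepsilon=0$ otherwise. In both cases $\varepsilon^0=1$. Put

$$\theta_{2m}=m\binom{\ell+1}2+\binom{\ell'+1}2,\qquad \theta_{2m+1}=(m+1)\binom{\ell+1}2 .$$

**Theorem 2.** *Let $k\ge0$, $N_k=d_{k+1}+1$ and $\mathbf z=(z_1,\dots,z_k)$. Then*

$$\det\big(s_{k+2}(\mathbf z,x_i,y_j)\big)_{1\le i,j\le N_k}
=(-1)^{\theta_k}\Delta(\mathbf x)\Delta(\mathbf y)\;s_k(\mathbf z)^{N_k-L}\prod_{i=1}^k\big(\varepsilon z_i^{\ell'(\ell+1)}\big)\prod_{1\le i<j\le k}U(z_i,z_j)^{\ell}.$$

Theorem 1 is exactly the case $k=2n-2$. Indeed, then $N_k=N$, $\;N_k-L=\ell(n-2)+\ell'-1$ and $(-1)^{\theta_k}\varepsilon^k=c$. The odd case is not in [BCS].

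Section 2 contains the whole proof and relies on no cited result. Section 3 deduces the corollary on alternating sign matrices. Section 4 records an extension that the same proof gives.

### Sources of the ideas

The lemma in Section 2 is the classical Bézout–Cayley formula for the resultant. The Bézoutian form of the doubly refined generating function of alternating sign matrices is due to Stroganov [St] and Colomo–Pronko [CP]; see also [BDZ, Theorem 2]. Lascoux [La, §2.2] notes the corresponding Plücker relations for Schur functions. Formula (5) below is the known recursion of [BCS, Proposition 4] (see also [ZJ]), which we rederive. Telescoping the resultants of consecutive polynomials goes back to Schur's work on orthogonal polynomials [Sc]; recent variants appear in [Tu, IJKS].

## 2. Proof of Theorem 2

For $p,q\in\mathbb C[x]$ with $p$ monic, define the Bézoutian and the resultant by

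$$B[p,q](x,y)=\frac{p(x)q(y)-q(x)p(y)}{x-y},\qquad R(p,q)=\prod_{p(\alpha)=0}q(\alpha),$$

where roots are counted with multiplicity. If $q$ is also monic, factoring it gives

$$R(p,q)=(-1)^{\deg p\,\deg q}R(q,p).$$

**Lemma.** *If $p$ is monic of degree $N$ and $\deg q<N$, then*

$$\det\big(B[p,q](x_i,y_j)\big)_{1\le i,j\le N}=(-1)^{\binom N2}\Delta(\mathbf x)\Delta(\mathbf y)\,R(p,q).$$

*Proof.* For any polynomial $H(x,y)=\sum_{a,b=0}^{N-1}C_{ab}x^ay^b$, the matrix $(H(x_i,y_j))$ is $C$ multiplied on each side by a Vandermonde matrix. Hence

$$\det\big(H(x_i,y_j)\big)_{1\le i,j\le N}=\Delta(\mathbf x)\Delta(\mathbf y)\det C. \tag{1}$$

Take $H=B[p,q]$. By continuity we may assume that $p$ has distinct roots $\alpha_1,\dots,\alpha_N$. At $x_i=y_i=\alpha_i$ the matrix is diagonal, with entries $p'(\alpha_i)q(\alpha_i)$. Since $\prod_ip'(\alpha_i)=(-1)^{\binom N2}\Delta(\boldsymbol\alpha)^2$, we get $\det C=(-1)^{\binom N2}R(p,q)$. ∎

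The identity of Theorem 2 has rational coefficients, so we may take $z_1,z_2,\dots$ to be algebraically independent complex numbers. Then $\sigma_k=s_k(z_1,\dots,z_k)$ is nonzero. Put

$$P_k(x)=\prod_{i=1}^k(x-z_i),\qquad f_k(x)=\frac{s_{k+1}(z_1,\dots,z_k,x)}{\sigma_k},\qquad K_k(x,y)=\frac{s_{k+2}(z_1,\dots,z_k,x,y)}{\sigma_k}.$$

In each step below, $w$ stands for $z_{k+1}$.

### Step 1. Two Bézoutians

We claim that, for all $k\ge0$,

$$K_k=B\big[(x-w)f_{k+1},\ f_k\big],\qquad K_{k+1}=B\big[U(x,w)f_k,\ f_{k+1}\big]. \tag{2}$$

Say that a polynomial has *type $j$* if it is $x^{e_j}$ plus a linear combination of $x^{e_0},\dots,x^{e_{j-1}}$. Expansion along the last row shows that

$$P_k(x)f_k(x)=\frac{a_{k+1}(z_1,\dots,z_k,x)}{a_k(z_1,\dots,z_k)}$$

has type $k$. In particular, $f_k$ is monic of degree $e_k-k=d_k$.

Let $p$ be any polynomial such that $P_kp$ has type $k+1$. In the determinant $a_{k+2}(z_1,\dots,z_k,x,y)$, column operations replace the last two columns by the values of $P_kf_k$ and $P_kp$. These values vanish in the first $k$ rows, so the determinant equals

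$$a_k(z_1,\dots,z_k)\,P_k(x)P_k(y)\,\big(f_k(x)p(y)-p(x)f_k(y)\big).$$

The Vandermonde denominator is $(y-x)P_k(x)P_k(y)\prod_{i<j\le k}(z_j-z_i)$. Dividing by it, we find that

$$K_k=B[p,f_k]\qquad\text{whenever $P_kp$ has type $k+1$.} \tag{3}$$

Now $P_k\cdot(x-w)f_{k+1}=P_{k+1}f_{k+1}$ has type $k+1$. Also $P_{k+1}\cdot U(x,w)f_k=(x^L-w^L)P_kf_k$ has type $k+2$, because $e_j+L=e_{j+2}$. So (3), applied at $k$ and at $k+1$, gives (2).

### Step 2. The values at $y=\omega x$

Let $\omega$ range over the $L-1=\ell+1$ numbers with $\omega^L=1$ and $\omega\neq1$. Thus $U(x,y)=U(y,x)=\prod_\omega(x-\omega y)$.

If $y=\omega x$, then $(x-w)U(x,w)=(y-w)U(y,w)$, and therefore

$$\begin{aligned}
&U(x,w)f_k(x)f_{k+1}(y)-U(y,w)f_{k+1}(x)f_k(y)\\
&\qquad=\frac{U(x,w)}{w-y}\Big((x-w)f_{k+1}(x)f_k(y)-(y-w)f_k(x)f_{k+1}(y)\Big).
\end{aligned}$$

By (2), this says that

$$K_{k+1}(x,\omega x)=\frac{U(x,w)}{w-\omega x}\,K_k(x,\omega x). \tag{4}$$

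Starting from $K_0(x,y)=(x^{\ell'+1}-y^{\ell'+1})/(x-y)$ and iterating (4), we obtain

$$K_k(x,\omega x)=\frac{1-\omega^{\ell'+1}}{1-\omega}\;x^{\ell'}\prod_{i=1}^k\frac{U(x,z_i)}{z_i-\omega x}. \tag{5}$$

If $\gcd(L,\ell'+1)=1$, the map $\omega\mapsto\omega^{\ell'+1}$ permutes the $\omega$'s. Otherwise it sends one of them to $1$. So the product over $\omega$ of the first fraction in (5) is $\varepsilon$, and

$$\prod_\omega K_k(x,\omega x)=\varepsilon\,x^{\ell'(\ell+1)}\prod_{i=1}^kU(x,z_i)^{\ell}. \tag{6}$$

### Step 3. Telescoping

Define $\rho_k$ by

$$\det\big(K_k(x_i,y_j)\big)_{1\le i,j\le N_k}=(-1)^{\binom{N_k}2}\Delta(\mathbf x)\Delta(\mathbf y)\,\rho_k. \tag{7}$$

The polynomials $(x-w)f_{k+1}$ and $U(x,w)f_k$ are monic, of degrees $N_k>d_k$ and $N_{k+1}>d_{k+1}$ respectively. So the Lemma applies to both formulas in (2), and gives

$$\rho_k=f_k(w)\,R(f_{k+1},f_k),\qquad \rho_{k+1}=R(f_k,f_{k+1})\prod_\omega f_{k+1}(\omega w).$$

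In particular $\rho_0=1$, since $f_0=1$. The two resultants differ by the sign $(-1)^{d_kd_{k+1}}$. Moreover, setting $x=w$ in the first formula of (2) gives $K_k(w,y)=f_k(w)f_{k+1}(y)$. Hence

$$f_k(w)^L\rho_{k+1}=(-1)^{d_kd_{k+1}}\,\rho_k\prod_\omega K_k(w,\omega w).$$

By definition $f_k(w)=\sigma_{k+1}/\sigma_k$. So (6) turns this into

$$\sigma_{k+1}^L\,\rho_{k+1}=\sigma_k^L\,\rho_k\cdot(-1)^{d_kd_{k+1}}\,\varepsilon\,z_{k+1}^{\ell'(\ell+1)}\prod_{i=1}^kU(z_i,z_{k+1})^\ell .$$

Iterating from $\sigma_0=\rho_0=1$ yields

$$\rho_k=(-1)^{\sum_{j<k}d_jd_{j+1}}\;\sigma_k^{-L}\prod_{i=1}^k\big(\varepsilon z_i^{\ell'(\ell+1)}\big)\prod_{1\le i<j\le k}U(z_i,z_j)^\ell .$$

Substitute this in (7) and multiply by $\sigma_k^{N_k}$. The result is the identity of Theorem 2, with the sign $(-1)^{\eta_k}$, where

$$\eta_k=\binom{d_{k+1}+1}2+\sum_{j=0}^{k-1}d_jd_{j+1}.$$

Finally, $\eta_0=\theta_0$, $\;\eta_1=\theta_1$, and

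$$\eta_{k+2}-\eta_k=\binom{\ell+1}2+\ell d_{k+1}+d_{k+1}(d_k+d_{k+2})=\binom{\ell+1}2+2d_{k+1}d_{k+2}.$$

So $\eta_k\equiv\theta_k\pmod 2$ for all $k$. This proves Theorem 2, and with it Theorem 1. ∎

## 3. Alternating sign matrices

For completeness we deduce the enumerative corollary, in the same way as [BCS, §2]. An alternating sign matrix is a square matrix with entries $0,\pm1$ in which the nonzero entries of every row and column alternate in sign and sum to $1$. Let $A_n$ be the number of such matrices of size $n$. Let $\mathcal A^n_{ij}$ count those whose first row has its $1$ in column $i$ and whose last row has its $1$ in column $j$.

**Corollary** ([BCS, Theorem 1]). *For $n\ge2$, we have $\det\mathcal A^n=(-A_{n-1})^{n-3}$.*

*Proof.* Take $\ell=1$ and $\ell'=0$. Put $\zeta=e^{2\pi \mathrm i/3}$ and $h(u)=(1+\zeta u)/(\zeta+u)$. As in [BCS], the link with Schur polynomials is the theorem of Stroganov [St] and Okada [Ok], in the form given in [FZ, §4.1]:

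$$s_{2n}(1,\dots,1)=3^{\binom n2}A_n,$$

$$\sum_{i,j}\mathcal A^n_{ij}u^{i-1}v^{n-j}=3^{-\binom n2}\big(\zeta^2(\zeta+u)(\zeta+v)\big)^{n-1}s_{2n}\big(1,\dots,1,h(u),h(v)\big). \tag{8}$$

Evaluate (8) at $(u_i,v_j)$ for $1\le i,j\le n$, and take determinants. By (1), the left side gives $(-1)^{\binom n2}\Delta(\mathbf u)\Delta(\mathbf v)\det\mathcal A^n$, where the sign comes from reversing the columns. On the right side, use Theorem 1 at $\mathbf z=(1,\dots,1)$, together with

$$\Delta\big(h(u_1),\dots,h(u_n)\big)\prod_i(\zeta+u_i)^{n-1}=(\zeta^2-1)^{\binom n2}\Delta(\mathbf u),\qquad \zeta^4(\zeta^2-1)^2=-3.$$

This gives

$$(-1)^{\binom n2}\det\mathcal A^n=3^{-n\binom n2}\,(-3)^{\binom n2}\,(-1)^{n-1}\,3^{\binom{2n-2}2}\Big(3^{\binom{n-1}2}A_{n-1}\Big)^{n-3}.$$

The total exponent of $3$ is $\frac{n-1}2\big(-n(n-1)+2(2n-3)+(n-2)(n-3)\big)=0$, and the claim follows. ∎

## 4. An extension

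The roots of unity served only to list the solutions of $y^L=x^L$, so the proof applies more widely. Let $T,V\in\mathbb C[x]$ be monic of degrees $L$ and $\ell'+1$. Put $\phi_{2m}=T^m$ and $\phi_{2m+1}=VT^m$.

**Theorem 3.** *Theorem 2 remains true after the following three replacements:*

- *$a_k$ is replaced by $\det(\phi_{j-1}(z_i))_{1\le i,j\le k}$;*
- *$U(x,y)$ is replaced by $(T(x)-T(y))/(x-y)$;*
- *each factor $\varepsilon z_i^{\ell'(\ell+1)}$ is replaced by $E(z_i)$, where*

$$E(z)=R\left(\frac{T(x)-T(z)}{x-z},\ \frac{V(x)-V(z)}{x-z}\right)$$

*and the resultant is taken in $x$.*

*Proof.* Take the $z_i$ algebraically independent over the field generated by the coefficients of $T$ and $V$. Define types with $\phi_j$ in place of $x^{e_j}$. Each $\phi_j$ is monic of degree $e_j$, and $T\phi_j=\phi_{j+2}$. So Step 1 holds with $T(x)-T(w)$ in place of $x^L-w^L$.

In Step 2, replace the values $\omega x$ by the $L-1$ roots $y$ of $U(x,y)$, for generic $x$. They satisfy $T(y)=T(x)$, which is all that (4) requires. Taking products over these roots, we have $\prod_y(z_i-y)=U(x,z_i)$ and $\prod_yK_0(x,y)=E(x)$. So the right side of (6) becomes $E(x)\prod_iU(x,z_i)^\ell$. Step 3 then goes through with the roots of $U(w,y)$ in place of the values $\omega w$. ∎

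## References

[BCS] P. Biane, L. Cantini and A. Sportiello, *Doubly-refined enumeration of alternating sign matrices and determinants of 2-staircase Schur functions*, Sém. Lothar. Combin. 65 (2012), B65f; arXiv:1101.3427. Statement numbers refer to the arXiv version.

[BDZ] R. E. Behrend, P. Di Francesco and P. Zinn-Justin, *A doubly-refined enumeration of alternating sign matrices and descending plane partitions*, J. Combin. Theory Ser. A 120 (2013), 409–432; arXiv:1202.1520.

[CP] F. Colomo and A. G. Pronko, *On two-point boundary correlations in the six-vertex model with domain wall boundary conditions*, J. Stat. Mech. (2005), P05010.

[FZ] T. Fonseca and P. Zinn-Justin, *On the doubly refined enumeration of alternating sign matrices and totally symmetric self-complementary plane partitions*, Electron. J. Combin. 15 (2008), R81; arXiv:0803.1595.

[IJKS] M. E. H. Ismail, J. Jang, J. S. Kim and D. Stanton, *Discriminants and resultants of orthogonal polynomials*, arXiv:2611.20962.

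[La] A. Lascoux, *Pfaffians and representations of the symmetric group*, Acta Math. Sin. (Engl. Ser.) 25 (2009), 1929–1950; arXiv:math/0610510.

[Ok] S. Okada, *Enumeration of symmetry classes of alternating sign matrices and characters of classical groups*, J. Algebraic Combin. 23 (2006), 43–69.

[Sc] I. Schur, *Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome*, J. Reine Angew. Math. 165 (1931), 52–58.

[St] Yu. G. Stroganov, *Izergin–Korepin determinant at a third root of unity*, Theoret. and Math. Phys. 146 (2006), 53–62; arXiv:math-ph/0204042.

[Tu] J. Turaj, *On some resultants formulas of Schur type*, arXiv:2204.11052.

[ZJ] P. Zinn-Justin, *Combinatorial point for fused loop models*, Comm. Math. Phys. 272 (2007), 661–682.
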